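\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1in]{geometry}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{observation}[theorem]{Observation}
\newtheorem{conj}[theorem]{Conjecture}
\newtheorem{claim}{Claim}
\newcommand\floor[1]{\lfloor#1\rfloor}
\newcommand\ceil[1]{\lceil#1\rceil}

\title{Iradmusa's Conjecture on Fractional Powers Holds\\ for Maximum Degree at least Four}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
The fractional power $G^{m/n}$ is the $m$th power of the $n$-subdivision of $G$.
Iradmusa conjectured that $\chi(G^{m/n})=\omega(G^{m/n})$ whenever $1<m<n$ and
$G$ is connected with maximum degree $\Delta\ge3$. We prove this for every
$\Delta\ge4$; for $\Delta=3$ it is known to be false. We also prove the
conjecture of Mozafari-Nia and Iradmusa that $\chi(G^{3/3})\le2\Delta+1$ for
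every $\Delta\ge2$.
\end{abstract}

\section{Introduction}
\label{sec:intro}

Several well-studied coloring problems can be phrased as coloring a power of a
subdivision. The \emph{$n$-subdivision} $G^{1/n}$ of a graph $G$ is obtained by
replacing each edge with a path of length $n$. The \emph{fractional power}
$G^{m/n}$ has the same vertices as $G^{1/n}$, and two of them are adjacent when
their distance in $G^{1/n}$ is at most $m$. For instance, $G^{2/2}$ is the total
graph of $G$, and for graphs with maximum degree $\Delta\ge2$ the Total Coloring
Conjecture says that $\chi(G^{2/2})\le\omega(G^{2/2})+1$. Iradmusa introduced
fractional powers with this example in mind, and he predicted that no extra
color is needed when $m<n$.

\begin{conj}[Iradmusa~\cite{I}]
\label{conj:I}
If $G$ is a connected graph with $\Delta(G)\ge3$ and $1<m<n$, then
$\chi(G^{m/n})=\omega(G^{m/n})$.
\end{conj}

Iradmusa verified the conjecture when $m=2$, when $m+1$ divides $n$, and when
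$\Delta\ge5$ and $n\ge2m+2$. In 2012, Hartke, Liu, and
Pet\v{r}\'i\v{c}kov\'a~\cite{HLP} treated all even $m$. For odd $m$, they
obtained equality for complete graphs and for roughly half of the values of $n$,
and they showed that $\chi(G^{m/n})\le\omega(G^{m/n})+2$ when $\Delta\ge4$. They
also found a counterexample with $\Delta=3$, namely the triangular prism with
$m=3$ and $n=5$, and conjectured that no other graph is a counterexample. To our
knowledge, their bound for odd $m$ has not been improved since; see~\cite{ABRR}.

We determine the values of $\Delta$ for which Conjecture~\ref{conj:I} is true.

\begin{theorem}
\label{th:main}
If $G$ is a graph with $\Delta(G)\ge4$ and $1<m<n$, then
$\chi(G^{m/n})=\omega(G^{m/n})$.
\end{theorem}

The prism shows that the degree hypothesis is best possible. We recall the
argument from~\cite{HLP}, because it displays the obstacle that our proof must
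avoid. Let $G$ be the prism, and suppose that $G^{3/5}$ is colored with
$\omega(G^{3/5})=5$ colors. For each $v\in V(G)$, the three vertices at distance
2 from $v$ in $G^{1/5}$ must share a color $c(v)$, and $c$ is a proper coloring
of $G$. Some two nonadjacent vertices get the same color $x$ under $c$. The other
four vertices of $G$ induce a path, and each of them must see $x$ at distance 1
along an edge of this path. No edge can serve both of its ends, and the path has
only three edges.

The other two hypotheses are also needed. If $n\ge3$ is odd and $G$ is not
bipartite, then $G^{1/n}$ has clique number 2 and chromatic number 3. If $\Delta$
is odd and at least 3, then $K_{\Delta+1}^{2/2}$ has clique number $\Delta+1$ and
chromatic number $\Delta+2$. We do not decide whether the prism is the only
counterexample with $\Delta=3$.

When $m=n$, the first case after total coloring is $G^{3/3}$. Coloring this graph
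amounts to coloring the vertices and the incidences of $G$
simultaneously~\cite{MI2}.

\begin{conj}[Mozafari-Nia and Iradmusa~\cite{MI1}]
\label{conj:MI}
If $\Delta(G)\ge2$, then $\chi(G^{3/3})\le2\Delta(G)+1$.
\end{conj}

This is known for $\Delta\le4$~\cite{WL,MI1} and for several special classes of
graphs~\cite{MI2}. Anastos, Boyadzhiyska, Rathke, and Ru\'e~\cite{ABRR} proved
that $\chi(G^{3/3})\le\Delta+O(\log\Delta)$, which is stronger than the
conjecture once $\Delta$ is large enough. In Section~\ref{sec:cube} we settle the
remaining degrees.

\begin{theorem}
\label{th:cube}
Conjecture~\ref{conj:MI} is true.
\end{theorem}

\section{Definitions and notation}
\label{sec:defs}

All graphs are finite and simple. We write $N(v)$ for the set of neighbors of $v$
in $G$. For a subgraph $F$, we write $N_F(v)$ and $d_F(v)$ for the neighborhood
and degree of $v$ in $F$. A \emph{half-edge at $v$} is a pair $(v,e)$, where
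$e=uv$ is an edge. It \emph{leads to} $u$, and its \emph{opposite} is $(u,e)$.
Given a vertex coloring $c$ of $G$, let $D(v)$ be the set of colors on $N(v)$. We
use the classical theorems of Brooks, Hall, K\H{o}nig, and Vizing without further
reference.

In $G^{1/n}$, the vertices of $G$ are the \emph{branch vertices}, and $P_e$ is
the path that replaces the edge $e$. Distances are measured in $G^{1/n}$. Let
$k=\floor{m/2}$, and let
\[
q=\begin{cases}k\Delta+1&\text{if $m$ is even,}\\
k\Delta+2&\text{if $m$ is odd.}\end{cases}
\]
The \emph{star} of a branch vertex $v$ is the set of vertices within distance
$\ceil{m/2}$ of $v$, and the \emph{depth} of such a vertex is its distance from
$v$. For each positive depth, the vertices of that depth correspond to the
half-edges at $v$. When $m$ is odd, the vertices of depth $k+1$ form the
\emph{crust} of $v$, as in~\cite{HLP}. A \emph{middle vertex} is a vertex that
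lies in no star. We need the following facts.

\begin{lemma}[Iradmusa~\cite{I}]
\label{lem:known}
Let $G$ be connected with maximum degree $\Delta\ge3$, and let $m<n$. Then
$\omega(G^{m/n})=q$ and $\chi(G^{m/(m+1)})=q$. Further, if $\chi(G^{m/n})=q$,
then $\chi(G^{m/(n+m+1)})=q$.
\end{lemma}

\section{Proof of Main Theorem}
\label{sec:proof}

Fix $\Delta\ge4$ and $1<m<n$. We must color $G^{m/n}$ with $q$ colors. Every
graph with maximum degree $\Delta$ is a subgraph of a $\Delta$-regular graph, so
throughout this section we assume that $G$ is connected and $\Delta$-regular. By
Lemma~\ref{lem:known}, we also assume that $n\le2m+1$, and that $n\ge m+2$ when
$m$ is odd. In particular, the stars are pairwise disjoint.

Following~\cite{HLP}, we color the stars one depth at a time, and then color the
middle vertices with colors taken from nearby paths. The difficulty lies in the
crusts. Each crust must be monochromatic, and its color must also appear, in a
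suitable position, in each neighboring star. We show that this can be arranged by
letting the crusts share a palette with only one or two other depths. Every
remaining depth gets a palette of its own.

A \emph{local coloring} assigns $q$ colors to the vertices of the stars so that
each crust is monochromatic and no other repetition occurs within a star. Thus
every color appears in every star. For a half-edge $(v,e)$ and a color $x$, let
$i$ be the depth at which $x$ appears in the star of $v$. Put $p(v,e,x)=i$ if $x$
appears on the part of this star that lies on $P_e$, and $p(v,e,x)=-i$ otherwise.

\begin{lemma}
\label{lem:glue}
Suppose that a local coloring satisfies the following for each edge $e=uv$, where
$P_e=w_0\cdots w_n$ and $w_0=u$.
\begin{enumerate}
\item[(a)] Every color $x$ satisfies $p(u,e,x)+p(v,e,x)\le n-m-1$.
\item[(b)] The middle vertices $w_j$ can be given distinct colors $x_j$ such that
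$p(u,e,x_j)\le j-m-1$ and $p(v,e,x_j)\le n-j-m-1$.
\end{enumerate}
Then $G^{m/n}$ is $q$-colorable.
\end{lemma}

\begin{proof}
Color the middle vertices as in (b). Suppose that distinct vertices $y$ and $z$,
both colored $x$, are joined by a path $Q$ of length at most $m$. They do not lie
in the same star, since two vertices of a crust are at distance $m+1$. Note that
$Q$ contains at most one branch vertex.

If a branch vertex $u$ is interior to $Q$, then we may assume that $y$ is within
distance $k$ of $u$, and that $z$ lies on $P_e$ for an edge $e=uv$. Otherwise $Q$
lies on some $P_e$ with $e=uv$. Now $y$ and $z$ are not both middle vertices, so
we may assume that $y$ is in the star of $u$. In both cases, $z=w_j$ is outside
the star of $u$, and $Q$ has length $j-p(u,e,x)$. If $z$ is a middle vertex, then
this length exceeds $m$ by (b). If not, then $j=n-p(v,e,x)$, and the length
exceeds $m$ by (a).
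\end{proof}

The \emph{level} of a middle vertex $w_j$ is $m+1-\min\{j,n-j\}$. Let
\[
\ell=m+1-\floor{n/2}.
\]
Now $\ell\ge1$, every level lies between $\ell$ and $k$, and each $P_e$ has at
most two middle vertices of each level. When $m$ is odd, we have $n\ge2k+3$, so
$\ell\le k+1$ and
\begin{equation}
\label{eq:room}
1\le(k+1)-(\ell-1)=\floor{n/2}-k\le n-m-1.
\end{equation}

By K\H{o}nig's theorem, applied to the edges of $G^{1/2}$, the half-edges of $G$
can be $\Delta$-colored so that half-edges at the same vertex differ and opposite
half-edges differ. For $1\le i\le k$, to color depth $i$ \emph{plainly} is to use
such a coloring on the vertices of depth $i$, with $\Delta$ colors that are used
at no other depth.

\begin{observation}
\label{obs:plain}
If depth $i$ is colored plainly, then its colors satisfy (a), and they suffice to
color the middle vertices of level $i$ as required in (b).
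\end{observation}

\begin{proof}
For each of these colors $x$, the values $p(u,e,x)$ and $p(v,e,x)$ lie in
$\{i,-i\}$ and are not both $i$. This gives (a). Both values are $-i$ for
$\Delta-2\ge2$ of the colors, and each such color is allowed on a middle vertex
of level $i$.
\end{proof}

Our first way to color the crusts uses the following lemma, which is equivalent
to Theorem~\ref{th:main} for $m=3$ and $n=5$.

\begin{lemma}
\label{lem:single}
From a palette of $\Delta+2$ colors, we can choose colors $a(v)$ and $c(v)$ for
each vertex $v$ of $G$, and a color $b(v,e)$ for each half-edge, so that
\begin{enumerate}
\item[(i)] the $\Delta+2$ colors chosen for $v$ and the half-edges at $v$ are
distinct, and
\item[(ii)] for each edge $e=uv$, the colors $c(u),b(u,e),b(v,e),c(v)$ are
distinct, $c(u)\ne a(v)$, and $c(v)\ne a(u)$.
\end{enumerate}
\end{lemma}

We postpone the proof until we have seen what the lemma gives.

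\begin{lemma}
\label{lem:smallell}
If $m$ is odd and $\ell\le2$, then $G^{m/n}$ is $q$-colorable.
\end{lemma}

\begin{proof}
Take $a,b,c$ from Lemma~\ref{lem:single}, unless $\ell=1$ and $\Delta=4$. In that
case, we use Kostochka's theorem~\cite{K} that every graph with maximum degree 4
has a total 6-coloring $\psi$. We let $c(v)=\psi(v)$ and $b(v,e)=\psi(e)$, and
let $a(v)$ be the color that is missing at $v$.

Use $a(v)$ on the branch vertex $v$, use $b$ at depth 1, and use $c(v)$ on the
crust of $v$. Color depths $2,\ldots,k$ plainly. This is a local coloring with
$q$ colors. By Observation~\ref{obs:plain}, it remains to check (a) for the
palette of $a,b,c$, and to color the middle vertices of level 1 from that
palette. Fix an edge $e=uv$.

First let $\ell=2$, so that no vertex has level 1. For $c(u)$ and $c(v)$, the sum
in (a) is $(k+1)-1$. For each other color of the palette, it is at most 1. So (a)
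follows from~\eqref{eq:room}.

Now let $\ell=1$. Here $n\in\{2m,2m+1\}$, so $n-m-1\ge2k$. The sum in (a) is at
most $k+1$ for $c(u)$ and $c(v)$, and at most 2 for the other colors of the
palette, so (a) holds. Let $X$ be the palette with $c(u),b(u,e),b(v,e),c(v)$
removed. We have $|X|\ge3$; when $\Delta=4$, this is because $b(u,e)=b(v,e)$. If
$n=2m$, then the only vertex of level 1 is $w_m$, and we color it from
$X\setminus\{a(u),a(v)\}$. If $n=2m+1$, then the vertices of level 1 are $w_m$
and $w_{m+1}$, and we give them distinct colors from $X\setminus\{a(u)\}$ and
$X\setminus\{a(v)\}$, respectively. In both cases (b) holds.
\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem:single}]
We choose $c$ first, and then place the colors of each set $D(v)$ on half-edges
at $v$. Call $G$ \emph{exceptional} if $\Delta=4$ and $|V(G)|=7$. A
\emph{selection} assigns to each vertex $v$ a set $O(v)$ of two of its neighbors,
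so that we never have both $u\in O(v)$ and $v\in O(u)$.

\begin{claim}
\label{clm:select}
If $G$ is not exceptional, then it has a selection $O$ and a proper
$(\Delta+2)$-coloring $c$ such that the two vertices of each $O(v)$ get distinct
colors.
\end{claim}

\begin{proof}
Given a selection, form a simple graph $G^+$ from $G$ by making the two vertices
of each $O(v)$ adjacent. Let $K\subseteq V(G)$, and let $t$ be the number of
edges of $G$ with exactly one end in $K$. At most $t/2$ vertices $v\notin K$
satisfy $O(v)\subseteq K$. Hence
\begin{equation}
\label{eq:sparse}
|E(G^+[K])|\le\frac{\Delta|K|-t}2+|K|+\frac t2=\frac{(\Delta+2)|K|}2.
\end{equation}
A minimal induced subgraph of $G^+$ that is not $(\Delta+2)$-colorable has
minimum degree at least $\Delta+2$. By~\eqref{eq:sparse} it is
$(\Delta+2)$-regular, so by Brooks' theorem it is $K_{\Delta+3}$. Thus we need
only find a selection for which $G^+$ has no clique of size $\Delta+3$.

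If $K$ is such a clique, then equality holds in~\eqref{eq:sparse}. So
\begin{enumerate}
\item[(K1)] $O(v)\subseteq K$ for each $v\in K$;
\item[(K2)] each edge of $G$ leaving $K$ joins some $v\notin K$ to a vertex of
$O(v)$; and
\item[(K3)] the pairs $O(v)$ contained in $K$ are distinct, and none is an edge
of $G$.
\end{enumerate}
Any two such cliques are disjoint, since otherwise their union
violates~\eqref{eq:sparse}.

Suppose that $\Delta=4$, and let $O(v)$ be the out-neighborhood of $v$ in an
Eulerian orientation. If $K$ exists, then by (K1) no arc leaves $K$, so no arc
enters $K$. Since $G$ is connected, $K=V(G)$ and $G$ is exceptional.

Suppose that $\Delta\ge5$, and let $M$ be a maximal matching. Orient $G-M$ so
that the indegree and outdegree of each vertex differ by at most 1, and let
$O(v)$ be any two out-neighbors of $v$. Consider a clique $K$ as above. By (K1),
$G[K]$ has an edge, so $M$ has an edge $wu$ with $w\in K$. By (K2), also
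$u\in K$. Replace one vertex of $O(w)$ with $u$. This gives a selection, adds no
edge to $G^+$, and by (K3) deletes an edge of $G^+[K]$. Doing this once in each
of the disjoint cliques destroys them all.
\end{proof}

Fix $O$ and $c$ as in Claim~\ref{clm:select}. If $G$ is exceptional, then instead
let $c$ give one color to two nonadjacent vertices and five further colors to the
other five vertices; now $|D(v)|\ge3$ for all $v$.

A \emph{placement} colors some of the half-edges so that the colors used at each
vertex $v$ are distinct elements of $D(v)$, no half-edge leading to $u$ is
colored $c(u)$, and no two opposite half-edges have the same color. It
\emph{completes} $v$ if it uses all of $D(v)$ at $v$.

If $G$ is exceptional, let $S=\emptyset$ and let $\pi$ be the empty placement.
Otherwise, choose a set $S\subseteq V(G)$ and a placement $\pi$, with $S$ as
large as possible, subject to the following conditions: $\pi$ colors only
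half-edges at vertices of $S$; it completes every vertex of $S$; and if it colors
$(u,uv)$ with $v\notin S$, then $v\in O(u)$. A half-edge at a vertex outside $S$
is \emph{loaded} if $\pi$ colors its opposite.

\begin{claim}
\label{clm:loaded}
Each $v\notin S$ has at most $|D(v)|-3$ loaded half-edges. In particular,
$|D(v)|\ge3$.
\end{claim}

\begin{proof}
This is clear if $G$ is exceptional. Otherwise $|D(v)|\ge2$, and the half-edges
from $v$ to $O(v)$ are not loaded. Suppose that $v$ has at least $|D(v)|-2$
loaded half-edges. We can color $|D(v)|-2$ of them greedily from $D(v)$, since at
each step at least three colors are unused and at most two are forbidden. Put the
last two colors on the half-edges leading to $O(v)$. This is possible because
each of these half-edges forbids one color, and they forbid different colors. Now
we can add $v$ to $S$, a contradiction.
\end{proof}

\begin{claim}
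\label{clm:complete}
Some placement completes every vertex.
\end{claim}

\begin{proof}
For $v\notin S$ and $x\in D(v)$, we declare some half-edges at $v$
\emph{admissible} for $x$. If $|D(v)|\ge4$, then $(v,uv)$ is admissible for $x$
unless $c(u)=x$ or $\pi$ uses $x$ on its opposite. If $|D(v)|=3$, then $v$ has no
loaded half-edge, and we fix a color $y$ that appears at least twice on $N(v)$.
The half-edges leading to vertices colored $y$ are admissible for the other two
colors, and the remaining half-edges are admissible for $y$. In both cases, each
$x\in D(v)$ has at least two admissible half-edges. In the first case this holds
because at least $|D(v)|-1$ neighbors are not colored $x$, and by
Claim~\ref{clm:loaded}.

An \emph{extension} is a placement that agrees with $\pi$ at the vertices of $S$
and, at every other vertex, puts colors only on half-edges admissible for them.
Given an extension, a half-edge at $v\notin S$ is \emph{open} for $x$ if it is
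admissible for $x$ and its opposite is not colored $x$. We use the following
fact.
\begin{itemize}
\item[($*$)] If each color in a set $X\subseteq D(v)$ has an open half-edge at
$v$, then these half-edges can be chosen to be distinct.
\end{itemize}
To prove ($*$), we check Hall's condition. Suppose that $|D(v)|\ge4$. A half-edge
$(v,uv)$ is open for all colors of $D(v)$ except $c(u)$ and the color on its
opposite. So each of the $\Delta$ half-edges is open for at least one of any
three colors. Given two colors, at least two half-edges lead to vertices having
neither color, and each of these is open for at least one of the two. Now suppose
that $|D(v)|=3$. The color $y$ competes with no other color. At least two
half-edges are admissible for both other colors, and each is open for at least
one of them. This proves ($*$).

Suppose that the extensions coloring the most half-edges do not complete every
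vertex. Fix a color $x$ such that, in one of these extensions, $x$ is
\emph{missing} at some vertex $v$, meaning that $x\in D(v)$ but $x$ is not used
at $v$. By Hall's theorem, we can assign distinct edges $e_w$ to the vertices
$w\notin S$ with $x\in D(w)$, so that $(w,e_w)$ is admissible for $x$. Indeed,
each such vertex has at least two choices, and each edge is a choice for at most
two vertices. Among the largest extensions in which $x$ is missing somewhere,
take one that uses $x$ on as many half-edges $(w,e_w)$ as possible. Say that $x$
is missing at $v$, and let $X$ consist of $x$ and the colors used at $v$.

No half-edge at $v$ is open for $x$, since otherwise ($*$) gives a larger
extension. So, writing $e_v=uv$, the half-edge $(u,e_v)$ is colored $x$, and
$u\notin S$. Uncolor this half-edge. Now $(v,e_v)$ is the only half-edge at $v$
that is open for $x$. By ($*$), we can recolor the half-edges at $v$ to use all
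of $X$, with $x$ on $(v,e_v)$. The new extension is as large as the old one, and
$x$ is missing at $u$. Since $e_u\ne e_v$, it uses $x$ on more half-edges
$(w,e_w)$, a contradiction.
\end{proof}

Start with the placement from Claim~\ref{clm:complete}. At each vertex $v$, there
are $\Delta-|D(v)|$ uncolored half-edges and $\Delta+1-|D(v)|$ colors outside
$D(v)\cup\{c(v)\}$. So we can color these half-edges greedily with distinct such
colors, each time avoiding the color on the opposite half-edge. This defines $b$.
Let $a(v)$ be the color left over at $v$. Since $a(v)\notin D(v)$, both (i) and
(ii) hold.
\end{proof}

When $\ell\ge3$, depth 1 may be too shallow to hold the colors of the neighboring
crusts. So we move these colors outward, and we use a second color on each
half-edge in place of $a(v)$.

\begin{lemma}
\label{lem:double}
From a palette of $2\Delta+1$ colors, we can choose a color $c(v)$ for each
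vertex $v$ of $G$, and an \emph{outer} and an \emph{inner} color for each
half-edge, so that
\begin{enumerate}
\item[(i)] the $2\Delta+1$ colors chosen for $v$ and the half-edges at $v$ are
distinct,
\item[(ii)] for each edge $e=uv$, the six colors chosen for $u$, $v$, $(u,e)$,
and $(v,e)$ are distinct, and
\item[(iii)] each color in $D(v)$ is the outer color of a half-edge at $v$.
\end{enumerate}
\end{lemma}

Again, we give the application first.

\begin{lemma}
\label{lem:largeell}
If $m$ is odd and $\ell\ge3$, then $G^{m/n}$ is $q$-colorable.
\end{lemma}

\begin{proof}
Apply Lemma~\ref{lem:double}. Use $c(v)$ on the crust of $v$, the outer colors at
depth $\ell-1$, and the inner colors at depth $\ell-2$. Color the other $k-2$
depths in $\{1,\ldots,k\}$ plainly, and use one more color on all branch
vertices. This is a local coloring with $q$ colors. Every middle vertex has level
at least $\ell$, so (b) holds by Observation~\ref{obs:plain}.

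Fix an edge $e=uv$. For $c(u)$ and $c(v)$, the sum in (a) is $(k+1)-(\ell-1)$.
For each other color from Lemma~\ref{lem:double}, the two terms lie in
$\{\pm(\ell-1),\pm(\ell-2)\}$ and are not both positive, so the sum is at most 1.
For all remaining colors it is at most 0. Thus (a) follows from~\eqref{eq:room}.
\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem:double}]
Divide the palette into $\Delta+3$ \emph{main} colors and $\Delta-2$
\emph{spare} colors. The spare colors are used only at the very end.

By Vizing's theorem, $G$ has a proper $(\Delta+1)$-edge-coloring. Five of its
color classes form a spanning subgraph in which every degree is 4 or 5. From this
subgraph, repeatedly delete an edge whose ends both have degree 5, until none
remains. Call the result $F$. We begin with a variant of the frugal colorings of
Hind, Molloy, and Reed~\cite{HMR}.

\begin{claim}
\label{clm:frugal}
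The graph $G$ has a proper coloring $c$ with main colors such that, for each
vertex $w$, no color appears more than $d_F(w)-2$ times on $N_F(w)$.
\end{claim}

\begin{proof}
Call a partial proper coloring \emph{good} if it meets this condition for every
$w$, whether or not $w$ is colored. Take a good coloring with as many colored
vertices as possible, and suppose that $v$ is uncolored. Note that, for each $w$,
at most one color can appear $d_F(w)-2$ times on a set of $d_F(w)-1$ vertices,
since $d_F(w)\ge4$.

A vertex $w\in N_F(v)$ is \emph{crowded} if some color appears $d_F(w)-2$ times
on $N_F(w)$. Mark this color for each crowded vertex, and mark the color of each
other colored vertex in $N(v)$. At most $\Delta$ colors are marked, so some three
colors $z_1,z_2,z_3$ are unmarked. Each $z_i$ appears on $N(v)$, since otherwise
we could use it on $v$. In $N(v)$ it appears only on crowded vertices.

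Each colored crowded vertex $w$ has an \emph{alternative}: a new color for $w$
that keeps the coloring good, except possibly for the condition on $N_F(v)$. To
see this, note that at most $(\Delta-1)-(d_F(w)-3)$ colors appear on $N(w)$. The
condition on $N_F(u)$ excludes at most one color for each of the $d_F(w)-1$
vertices $u\in N_F(w)\setminus\{v\}$. Counting the current color of $w$, we have
excluded at most $\Delta+2$ colors.

If $z_i$ appears on only one vertex $w_i$ of $N(v)$, then the alternative of
$w_i$ appears $d_F(v)-2$ times on $N_F(v)$. Otherwise we could recolor $w_i$ and
use $z_i$ on $v$. Since $d_F(v)\le5$, some $z_i$ does appear only once, so some
color appears $d_F(v)-2$ times on $N_F(v)$. This leaves only two other vertices
in $N_F(v)$. So we may assume that $z_1$ appears $d_F(v)-2$ times, that $z_2$ and
$z_3$ appear once each, and that $z_1$ is the alternative of both $w_2$ and
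$w_3$.

Choose a vertex of $N_F(v)$ colored $z_1$, and recolor it with its alternative
$y$. Now $y$ appears at most twice on $N_F(v)$, so the coloring is still good. By
symmetry, assume that $y\ne z_2$. We can now recolor $w_2$ with $z_1$ and use
$z_2$ on $v$, a contradiction.
\end{proof}

Fix such a coloring $c$. At each vertex $v$, we call four half-edges
\emph{active} and the others \emph{passive}. The active ones are those in $F$,
except that when $d_F(v)=5$ we omit one that leads to a vertex whose color is
most frequent on $N_F(v)$. By Claim~\ref{clm:frugal}, no three active half-edges
at $v$ lead to vertices of the same color. We call $v$ \emph{rainbow} if its
active half-edges lead to vertices of four distinct colors. If $v$ is not
rainbow, then at most three colors appear on $N_F(v)$, so
\begin{equation}
\label{eq:few}
|D(v)|\le\Delta-d_F(v)+3.
\end{equation}

We will split the active half-edges at each vertex into two pairs, called
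\emph{units}. If $v$ is not rainbow, then we do this now: two active half-edges
leading to vertices of the same color form a \emph{tight} unit, and the other two
form a \emph{loose} unit. At a rainbow vertex the units will be chosen later, and
both will be called tight.

Suppose that $h$ is an active half-edge that is not in a loose unit. Move to its
opposite. If this lies in a loose unit, then move to the other half-edge of that
unit and on to its opposite, and continue in this way. The steps are reversible,
so we eventually stop at a half-edge that is not in a loose unit. If that
half-edge is active, then it is the \emph{partner} of $h$. Being partners is a
symmetric relation.

\begin{claim}
\label{clm:triples}
At each vertex $v$, we can choose the units and distribute the $\Delta+2$ main
colors other than $c(v)$, one to each passive half-edge and a triple to each
unit, so that the following hold.
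\begin{enumerate}
\item[(T1)] The color $c(u)$ is not given to a half-edge leading to $u$, or to a
unit containing such a half-edge.
\item[(T2)] The color of a passive half-edge is not given to its opposite, or to
the unit containing its opposite.
\item[(T3)] A tight unit at $v$ gets at most two colors of $D(v)$, and a loose
unit at most one.
\item[(T4)] If partners lie in different units, then these units get different
triples.
\end{enumerate}
\end{claim}

\begin{proof}
We treat the vertices one at a time, starting with all those of degree 4 in $F$.
When we reach $v$, we reserve two main colors outside $D(v)\cup\{c(v)\}$, which
leaves $\Delta$ unreserved colors to distribute. Color the $\Delta-d_F(v)$
half-edges outside $F$ greedily with unreserved colors. Conditions (T1) and (T2)
forbid at most two colors on each. So we can, and do, use a color of $D(v)$
whenever at least three of these are still unused. If $d_F(v)=5$, then one
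passive half-edge remains. It leads to a vertex of degree 4 in $F$, which has
already been treated. At most four colors are forbidden on it and five unreserved
colors remain, so we can color it too. Let $L$ be the set of six colors that are
left, including the two reserved ones.

Suppose that $v$ is rainbow. Name its active half-edges $h_1,\ldots,h_4$ and the
unreserved colors in $L$ as $x_1,\ldots,x_4$, so that if $h_i$ leads to a vertex
whose color is in $L$, then that color is $x_i$. Pair the half-edges in any of
the three possible ways. Give each unit $\{h_i,h_j\}$ the two colors $x_r$ with
$r\notin\{i,j\}$, and give one reserved color to each unit. This yields six
options, all satisfying (T1) and (T3). They assign six different triples to the
unit containing any fixed $h_i$. So each partner at a previously treated vertex
rules out at most one option, and at least two options survive.

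Suppose that $v$ is not rainbow. By~\eqref{eq:few} and our choice of colors
outside $F$, we have $|L\cap D(v)|\le3$. Choose a 3-set $\{x,y,z\}\subseteq L$
that contains $L\cap D(v)$. If the color to which the tight unit leads is in $L$,
let $x$ be that color. Otherwise, choose $x$ to differ from the (at most two)
colors to which the loose unit leads. Give the tight unit $y$, $z$, and one color
of $L\setminus\{x,y,z\}$, and give the loose unit the rest of $L$. This yields
three options, all satisfying (T1) and (T3). The half-edges of the tight unit
have at most two partners, so some option survives.

Finally, (T4) is automatic for partners at the same vertex, since the two triples
there are disjoint.
\end{proof}

The next argument is modeled on the proof that even cycles are
2-choosable~\cite{ERT}.

\begin{claim}
\label{clm:split}
Each triple can be divided between the two half-edges of its unit, one color to
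one and two to the other, so that opposite active half-edges share no color, and
each half-edge at $v$ gets at most one color of $D(v)$.
\end{claim}

\begin{proof}
Link two units whenever they contain opposite half-edges. This arranges the units
into paths and cycles, which we handle separately. Choose a direction along one
of them. A \emph{block} is a maximal run of consecutive units with the same
triple. By (T4), each block has at most one tight unit. Let $T_i$ be the triple
of the $i$th block. By (T3), we can choose a 2-set $Y_i\subset T_i$ such that, if
the block has a tight unit at $v$, then $T_i\cap D(v)\subseteq Y_i$.

It suffices to partition each $T_i$ into sets $T_i^-$ and $T_i^+$, each
containing one color of $Y_i$, so that $T_{i-1}^+\cap T_i^-=\emptyset$. We then
let every unit of the block put $T_i^-$ on its rear half-edge and $T_i^+$ on its
front half-edge. If a whole cycle is one block, then any partition that separates
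$Y_i$ works. So assume that consecutive blocks have different triples.

Suppose that $|T_{i-1}^+\cap T_i|\le1$. We can then partition $T_i$ so that
$T_{i-1}^+\cap T_i\subseteq T_i^+$ and $|T_i^+\cap T_{i+1}|\le1$, as follows. If
$T_{i-1}^+\cap T_i\subseteq Y_i$, let $T_i^+$ be a suitable single color of
$Y_i$. Otherwise, let $T_i^+$ consist of the color in $T_i\setminus Y_i$ and one
color of $Y_i$. Since $T_i\ne T_{i+1}$, one of the two choices is not contained
in $T_{i+1}$. Repeating this step handles a path, where we regard the sets beyond
its ends as empty.

Now consider a cycle. Suppose that, for some $i$, there are distinct colors
$x\in T_i\setminus T_{i-1}$ and $x'\in T_i\setminus T_{i+1}$. One of them is in
$Y_i$, and after reversing the direction if necessary, we may assume that it is
$x$. Let $T_i^-=\{x\}$. Since $x'\in T_i^+$, we have $|T_i^+\cap T_{i+1}|\le1$,
so we can repeat the step above all around the cycle. No conflict arises at the
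end, because $x\notin T_{i-1}$.

If there is no such $i$, then $T_i\setminus T_{i-1}$ and $T_i\setminus T_{i+1}$
are the same one-element set for each $i$. So $T_i\cap T_{i+1}$ is a 2-set
$\{y,z\}$ that does not depend on $i$. Put $y$ in each $T_i^-$ and $z$ in each
$T_i^+$. The third color of $T_i$ lies in neither neighboring triple, so we may
put it on a side that separates $Y_i$.
\end{proof}

At each vertex, exactly $\Delta-2$ half-edges still have only one color, namely
the $\Delta-4$ passive ones and one from each unit. Viewed as edges of $G^{1/2}$,
these half-edges form a bipartite graph with maximum degree $\Delta-2$, since
$\Delta-2\ge2$. By K\H{o}nig's theorem, we can give each of them a spare color so
that half-edges at the same vertex differ and opposite half-edges differ. Now (i)
holds, and (ii) follows from (T1), (T2), and Claim~\ref{clm:split}. Each color of
$D(v)$ is on a half-edge at $v$, and no half-edge at $v$ has two of them. So we
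can declare all of these colors outer, which gives (iii).
\end{proof}

\begin{proof}[Proof of Theorem~\ref{th:main}]
We keep the assumptions made at the start of this section. If $m$ is even, then
give all branch vertices one color and color depths $1,\ldots,k$ plainly. By
Observation~\ref{obs:plain} and Lemma~\ref{lem:glue}, this extends to a
$q$-coloring of $G^{m/n}$; it is essentially the coloring from~\cite{HLP}. If $m$
is odd, then $G^{m/n}$ is $q$-colorable by Lemma~\ref{lem:smallell} or
Lemma~\ref{lem:largeell}. Since $\omega(G^{m/n})=q$, the theorem follows.
\end{proof}

\section{Coloring the Cube of the 3-Subdivision}
\label{sec:cube}

We now prove Theorem~\ref{th:cube}. As in Lemma~\ref{lem:single}, we first color
the vertices of $G$ and then send each color along a half-edge at every vertex.
This time each color is split into two, according to a bipartition.

A \emph{dynamic coloring} is a proper coloring in which each vertex of degree at
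least 2 has neighbors of at least two colors. Lai, Montgomery, and
Poon~\cite{LMP} proved that every connected graph with maximum degree
$\Delta\ge3$ has a dynamic coloring with $\Delta+1$ colors. (A connection between
dynamic colorings and fractional powers was already noted in~\cite{HLP}.)

Let $G$ be $\Delta$-regular with $\Delta\ge3$, and fix a dynamic coloring
$\varphi\colon V(G)\to\{0,1,\ldots,\Delta\}$. An \emph{index} is an element of
$\{1,\ldots,\Delta\}$. A \emph{routing} is a family of maps
$f_1,\ldots,f_\Delta\colon V(G)\to V(G)$ such that, for each vertex $u$, the map
$i\mapsto f_i(u)$ is a bijection from the indices to $N(u)$, and
$\varphi(f_i(u))\ne i$ for all $i$. Routings exist by Hall's theorem, since each
neighbor of $u$ forbids at most one index and no index is forbidden by all
neighbors. A \emph{cycle} of $f_i$ is a directed cycle in the digraph with arcs
$u\to f_i(u)$; it may have length 2.

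\begin{lemma}
\label{lem:routing}
There is a routing in which no $f_i$ has an odd cycle.
\end{lemma}

\begin{proof}
Choose a routing that minimizes the total number of odd cycles of the maps $f_i$
and, subject to that, their total length. Suppose that $C$ is an odd cycle of
$f_i$. Let $u$ be any vertex of $C$, and let $s=f_i(u)$.

Call $w$ a \emph{$j$-child} of $u$ if $f_j(w)=u$ and $\varphi(w)\ne j$. Each
neighbor of $u$ is a $j$-child for at most one index $j$. No vertex in the image
of $f_j$ has color $j$, so the predecessor of $u$ on any cycle of $f_j$ is a
$j$-child. Hence changing $f_j(u)$ creates no odd cycle if $u$ has no $j$-child.
It also creates no odd cycle if the new value is a $j$-child, since then the
cycle through $u$ has length 2.

For each index $j\ne i$ such that $u$ has a $j$-child, fix one, $g_j$, and define
$\rho(f_j(u))=g_j$. This partial map $\rho$ on $N(u)$ is injective, is undefined
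at $s$, and has no $i$-child in its image. So iterating $\rho$ from an $i$-child
$w_0$ gives a \emph{chain} $w_0,\ldots,w_t$ of distinct vertices, ending where
$\rho$ is undefined. Chains from different $i$-children have different ends. To
\emph{shift} along the chain, redefine $f_i(u)$ to be $w_0$, and redefine
$f_j(u)$ to be $g_j$ whenever its old value is one of $w_0,\ldots,w_{t-1}$.
Shifting destroys $C$ and creates no odd cycle.

If $w_t=s$, then shifting gives a routing with fewer odd cycles. So $w_t=f_j(u)$
for an index $j\ne i$ such that $u$ has no $j$-child. If $\varphi(s)\ne j$, then
we can shift and set $f_j(u)=s$, which again gives a routing with fewer odd
cycles. Thus $j=\varphi(s)$. This determines the end of the chain, so $u$ has
only one $i$-child. It also shows that $\varphi(s)\ne0$. Since $u$ was arbitrary,
every vertex of $C$ has a nonzero color, and its only $i$-child is its
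predecessor on $C$.

Let $r=\varphi(u)$ and $z=f_r(u)$. The index $r$ differs from $i$ and $j$, and
$u$ has no $r$-child, because $u$ is not in the image of $f_r$. So $z\ne s$, and
$z$ is not on the chain. If $\varphi(z)\ne j$, then we can shift and set
$f_j(u)=z$ and $f_r(u)=s$, which gives a routing with fewer odd cycles. Hence
$\varphi(z)=j\ne i$.

Return to the original routing, and exchange two values by setting $f_i(u)=z$ and
$f_r(u)=s$. This gives a routing, destroys $C$, and creates no cycle of $f_r$. By
minimality, it creates an odd cycle $C'$ of $f_i$ through $u$. Follow $C'$
backward from $u$ to $z$. Each step goes from a vertex to one of its $i$-children
in the original routing, so we are also following $C$ backward. Since $z\ne s$,
the cycle $C'$ is shorter than $C$. This contradicts our choice of routing.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{th:cube}]
We may assume that $G$ is connected and $\Delta$-regular. If $\Delta=2$, then
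$G^{1/3}$ is a cycle whose length is 9 or at least 12. This length is a sum of 4s
and 5s, so we can color the cycle with the patterns $1234$ and $12345$.

Let $\Delta\ge3$, and take a routing from Lemma~\ref{lem:routing}. For each index
$i$, the graph with edges $uf_i(u)$ is bipartite. So there is a map
$\sigma_i\colon V(G)\to\{0,1\}$ with $\sigma_i(u)\ne\sigma_i(f_i(u))$ for all
$u$. If $v=f_i(u)$, then give the neighbor of $u$ on $P_{uv}$ the color
$(i,\sigma_i(u))$. Give a branch vertex $v$ the color $(i,1-\sigma_i(v))$ if
$\varphi(v)=i\ge1$, and the color 0 if $\varphi(v)=0$. This uses at most
$2\Delta+1$ colors.

Branch vertices at distance 3 get different colors, since $\varphi$ is proper.
Now let $y$ be the neighbor of $u$ on $P_{uv}$, where $v=f_i(u)$. The branch
vertices within distance 3 of $y$ are $u$ and $v$. Neither is colored
$(i,\sigma_i(u))$; for $v$, this is because $\varphi(v)\ne i$. Let $y'$ be any
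further vertex within distance 3 of $y$ whose color has first coordinate $i$. It
is not adjacent to $u$, since the neighbors of $u$ have distinct first
coordinates. So either $y'$ is adjacent to $v$, or it is the neighbor of $w$ on a
path $P_{wu}$ with $f_i(w)=u$. Its second coordinate is then $\sigma_i(v)$ or
$\sigma_i(w)$, and both differ from $\sigma_i(u)$. Thus we have a proper coloring
of $G^{3/3}$.
\end{proof}

{\footnotesize
\begin{thebibliography}{99}

\bibitem{ABRR}
M.~Anastos, S.~Boyadzhiyska, S.~Rathke, and J.~Ru\'e,
\emph{On the chromatic number of powers of subdivisions of graphs},
Discrete Appl. Math., 360 (2025), pp.~506--511.

\bibitem{ERT}
P.~Erd\H{o}s, A.~L. Rubin, and H.~Taylor,
\emph{Choosability in graphs},
Congr. Numer., 26 (1980), pp.~125--157.

\bibitem{HLP}
S.~Hartke, H.~Liu, and \v{S}.~Pet\v{r}\'i\v{c}kov\'a,
\emph{On coloring of fractional powers of graphs},
arXiv:1212.3898 (2012).

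\bibitem{HMR}
H.~Hind, M.~Molloy, and B.~Reed,
\emph{Colouring a graph frugally},
Combinatorica, 17 (1997), pp.~469--482.

\bibitem{I}
M.~N. Iradmusa,
\emph{On colorings of graph fractional powers},
Discrete Math., 310 (2010), pp.~1551--1556.

\bibitem{K}
A.~V. Kostochka,
\emph{The total coloring of a multigraph with maximal degree 4},
Discrete Math., 17 (1977), pp.~161--163.

\bibitem{LMP}
H.-J. Lai, B.~Montgomery, and H.~Poon,
\emph{Upper bounds of dynamic chromatic number},
Ars Combin., 68 (2003), pp.~193--201.

\bibitem{MI1}
M.~Mozafari-Nia and M.~N. Iradmusa,
\emph{A note on coloring of $\frac33$-power of subquartic graphs},
Australas. J. Combin., 79 (2021), pp.~454--460.

\bibitem{MI2}
M.~Mozafari-Nia and M.~N. Iradmusa,
\emph{Simultaneous coloring of vertices and incidences of graphs},
Australas. J. Combin., 85 (2023), pp.~287--307.

\bibitem{WL}
F.~Wang and X.~Liu,
\emph{Coloring 3-power of 3-subdivision of subcubic graph},
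Discrete Math. Algorithms Appl., 10 (2018), 1850041.

\end{thebibliography}
}

\end{document}
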